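\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\Om}{\widetilde\Omega}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{\bf A short proof of stability via a misfit functional for Calder\'on's problem in a class of anisotropic conductivities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Calder\'on's problem for conductivities $\sigma=\gamma A$, with $A$ a known Lipschitz matrix field and $\gamma$ affine on each piece of a known partition. Foschiatti, Gaburro and Sincich proved that the distance between two such conductivities is bounded by a constant times the square root of a misfit functional. We give a short proof of their theorem, including the uniformity of the constant over all admissible domains, partitions and fields $A$. It uses no asymptotics of Green's functions, no propagation of smallness and no iteration of estimates along the partition. Apart from textbook facts, it needs only the classical weak unique continuation theorem for Lipschitz coefficients.
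\end{abstract}

\section{Introduction}

Calder\'on's problem \cite{C} asks for the conductivity $\sigma$ of a body $\Omega\subset\R^n$, given electrical measurements at its surface. Here $\sigma$ is a field of symmetric positive definite matrices, and the potential $u$ satisfies
\[
\dv(\sigma\nabla u)=0\qquad\text{in }\Omega .
\]
When only a part $\Sigma$ of $\p\Omega$ is accessible, the measurements are described by the local Dirichlet-to-Neumann map. It sends a voltage supported in $\Sigma$ to the resulting current on $\Sigma$.

Under smoothness bounds, a scalar conductivity depends on the full boundary data with a logarithmic modulus of continuity \cite{A}, and this type of modulus is optimal \cite{Ma}. Alessandrini and Vessella \cite{AV} found that the dependence becomes Lipschitz for conductivities that are piecewise constant on a known partition. Their method was extended to piecewise affine scalar conductivities in \cite{AdHGS}. In the anisotropic case some structure must be imposed even for uniqueness, because changes of variables that fix the boundary do not alter the data. Gaburro and Sincich \cite{GS} treated $\sigma=\gamma A$ with $A$ known and $\gamma$ piecewise constant.

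Foschiatti, Gaburro and Sincich \cite{FGS} allowed $\gamma$ to be piecewise affine. They measured the error in the data by a misfit functional $\mathcal J$, built from Green's functions whose poles range over two possibly disjoint sets outside $\Omega$. Their main theorem is the estimate
\begin{equation}\label{intro}
\|\sigma^{(1)}-\sigma^{(2)}\|_{L^\infty(\Omega)}\le C\,\mathcal J(\sigma^{(1)},\sigma^{(2)})^{1/2},
\end{equation}
where $C$ depends on the domain, the partition and $A$ only through a few numerical bounds. Their proof follows the method of \cite{AV}. It establishes asymptotics at the interfaces for the Green's function, its gradient and its mixed second derivatives. It propagates smallness across the interfaces with iterated logarithmic moduli. It then estimates the trace and the normal derivative of $\gamma^{(1)}-\gamma^{(2)}$ on one interface after another.

Softer approaches to finite-dimensional stability are known. Bourgeois \cite{Bo} derives Lipschitz stability from the injectivity of the forward map and of its derivative, and C\^arstea \cite{Ca} derives H\"older stability from uniqueness and analyticity. R\"uland and Sincich \cite{RS} use quantitative Runge approximation for a Schr\"odinger equation. The work closest to ours is that of Harrach \cite{H}, which builds on \cite{HM} and combines monotonicity, localized potentials and compactness. His theorem concerns scalar piecewise analytic conductivities and the operator norm of the Neumann-to-Dirichlet map. Its constant depends on a fixed smooth domain and a fixed finite-dimensional family, so it does not give \eqref{intro}.

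We adopt Harrach's strategy and show that it yields \eqref{intro} in full. Two observations make this possible. First, the kernel in the misfit functional is harmonic. A normal family argument therefore lets us test it with any smooth source, wherever the two sets of poles lie. Second, localized potentials can be replaced by \emph{compactly supported} approximate solutions. Such a function sees neither the outer boundary nor the rough parts of the interfaces. A single one thus serves for a whole convergent sequence of domains, partitions and coefficients, and no convergence theorem for the boundary value problems is needed.

The remaining ideas are also due to others. The monotonicity inequality goes back to \cite{KSS,I}, and the duality between approximation and unique continuation to Lax \cite{La} and Malgrange \cite{Mal}. Localized potentials were introduced in \cite{Ge}; see \cite{GJZ} for anisotropic coefficients. The use of a one-sided sign at an interface comes from \cite{KV,HU}, and the compactness of uniformly Lipschitz domains from \cite{Ch}. We prove the versions that we need. As in \cite{H}, the argument gives no formula for $C$. None is stated in \cite{FGS} either, although the method used there is in principle effective.

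Section \ref{sec2} fixes the setting and states the theorem, together with its corollary for the Dirichlet-to-Neumann map. Section \ref{sec3} deduces both from three propositions, which are proved in Section \ref{sec4}.

\section{The misfit functional and the main result}\label{sec2}

\subsection{Assumptions on the domain}\label{domain}

Let $n\ge3$ and write $x=(x',x_n)$. Let $B_t$ and $B'_t$ be the open balls of radius $t$ about the origin in $\R^n$ and $\R^{n-1}$, and let $Q_t=B'_t\times(-t,t)$. A domain is a connected open set.

\begin{definition}\label{lip}
A bounded domain $D$ is of \emph{Lipschitz class $(r_0,L)$} if every $P\in\p D$ is the origin of Euclidean coordinates in which
\[
D\cap Q_{r_0}=\{x\in Q_{r_0}:x_n>\varphi(x')\},
\]
where $\varphi(0)=0$ and $\varphi$ has Lipschitz constant at most $L$. We call these coordinates the \emph{chart} at $P$.
\end{definition}

We make the assumptions of \cite{FGS}.
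\begin{enumerate}
\item The domain $\Omega$ is of Lipschitz class $(r_0,L)$, and $|\Omega|\le Nr_0^n$.
\item The subdomains $D_1,\dots,D_N$ of $\Omega$ are pairwise disjoint and of Lipschitz class $(r_0,L)$, and their closures cover $\overline\Omega$.
\item The accessible set $\Sigma$ is a flat open part of $\p\Omega$. In suitable coordinates $\Sigma\subset\{x_n=0\}$, $\Omega\cap Q_{r_0/3}=Q_{r_0/3}\cap\{x_n>0\}$, and the disc $B'_{r_0/3}\times\{0\}$ lies in $\Sigma\cap\p D_1$.
\item Every $D_m$ is the last member of a \emph{chain} of distinct subdomains starting with $D_1$. This means that any two consecutive members contain, respectively, the lower and the upper open half of a rigid copy of $Q_{r_0/3}$.
\end{enumerate}

\subsection{A-priori information on the conductivity}\label{cond}

We consider two conductivities
\[
\sigma^{(i)}=\gamma^{(i)}A,\qquad \gamma^{(i)}=\sum_{m=1}^N\gamma^{(i)}_m\chi_{D_m},\qquad i=1,2 .
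\]
Each $\gamma_m^{(i)}$ is affine, with $\bar\gamma^{-1}\le\gamma_m^{(i)}\le\bar\gamma$ on $D_m$. The real symmetric matrix field $A$ satisfies $\|A\|_{C^{0,1}(\Omega)}\le\bar A$ and $\lambda^{-1}I\le A\le\lambda I$. Matrices carry the operator norm, so these conditions are invariant under rigid motions.

The \emph{a-priori data} are the numbers $n,N,r_0,L,\lambda,\bar\gamma,\bar A$. Unless we say otherwise, $C$ denotes constants that depend on them alone.

\subsection{The local Dirichlet-to-Neumann map}

Let $H^{1/2}_{00}(\Sigma)$ be the closure in $H^{1/2}(\p\Omega)$ of the functions supported in $\Sigma$. The map $\Lambda_i$ from this space to its dual is given by
\[
\langle\Lambda_ig,\eta\rangle=\int_\Omega\sigma^{(i)}\nabla u\cdot\nabla v .
\]
Here $u,v\in H^1(\Omega)$ have traces $g,\eta$, and $\dv(\sigma^{(i)}\nabla u)=0$ in $\Omega$. We write $\|\cdot\|_*$ for the operator norm.

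\subsection{The misfit functional}

As in \cite{FGS}, we attach to $\Omega$ the convex domain
\[
D_0=\{x\in B_{r_0}:\ |x_i|<r_0/3\text{ for }i<n,\ -r_0/3<x_n<0\},
\]
which is taken to lie outside $\overline\Omega$, with $\p D_0\cap\p\Omega\subset\subset\Sigma$. Let $\Om$ be the interior of $\overline{\Omega\cup D_0}$, set $\sigma^{(i)}=I$ on $D_0$, and put $(D_0)_t=\{x\in D_0:\dist(x,\p D_0)>t\}$. From now on all chains start with $D_0,D_1$, and
\[
r=\frac{r_0}{8(1+L)} .
\]
The only consequence of flatness that we use is the following.
\begin{itemize}
\item[(F)] Any two consecutive members of a chain contain, respectively, the two open halves of a ball of radius $r$. This ball lies in $\Om$.
\end{itemize}
Only the pair $D_0,D_1$ needs a comment. In the chart of $D_1$ at the origin, the disc of assumption 3 lies on the graph of $\varphi$. Hence $\varphi$ is linear on $B'_r$, and $D_1\cap B_r$ is the half-ball $\Omega\cap B_r$.

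For $y\in D_0$ let $G_i(\cdot,y)$ be the Dirichlet Green's function of $-\dv(\sigma^{(i)}\nabla\cdot)$ in $\Om$ with pole $y$. For $y,z\in D_0$ set
\begin{equation}\label{S}
S(y,z)=\int_\Sigma\Big[G_2(\cdot,z)\,\sigma^{(1)}\nabla G_1(\cdot,y)\cdot\nu-G_1(\cdot,y)\,\sigma^{(2)}\nabla G_2(\cdot,z)\cdot\nu\Big],
\end{equation}
where $\nu$ is the outer normal of $\Omega$ and conormal derivatives are understood weakly. This is the function $S_{\mathcal U_0}$ of \cite{FGS}. Given measurable sets $D_y,D_z\subset\subset D_0$, the \emph{misfit functional} is
\[
\mathcal J(\sigma^{(1)},\sigma^{(2)})=\int_{D_y\times D_z}|S(y,z)|^2\,dy\,dz .
\]

\subsection{The stability estimate}

\begin{theorem}[Foschiatti, Gaburro and Sincich]\label{main}
Under the assumptions of Sections \ref{domain} and \ref{cond}, suppose that $|D_y||D_z|\ge\mu>0$. Then
\[
\|\sigma^{(1)}-\sigma^{(2)}\|_{L^\infty(\Omega)}\le C\,\mathcal J(\sigma^{(1)},\sigma^{(2)})^{1/2},
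\]
where $C$ depends only on the a-priori data and on $\mu$.
\end{theorem}

In \cite{FGS} the sets $D_y,D_z$ are regarded as fixed, and the dependence on them is left implicit. It cannot be removed, since $\mathcal J\to0$ when $D_y$ shrinks to a point. For a choice such as $D_y=D_z=(D_0)_{r_0/12}$, the constant depends on the a-priori data alone.

\begin{corollary}\label{cor}
Under the assumptions of Sections \ref{domain} and \ref{cond},
\[
\|\sigma^{(1)}-\sigma^{(2)}\|_{L^\infty(\Omega)}\le C\|\Lambda_1-\Lambda_2\|_* ,
\]
where $C$ depends only on the a-priori data.
\end{corollary}

\section{Proof of the main result}\label{sec3}

\subsection{Technical tools}

\subsubsection{The kernel of the misfit functional}

We extend functions in $H^1_0(\Om)$ by zero, and $\|\cdot\|_{H^1}$ is the norm of $H^1(\R^n)$. Since $|\Om|\le C$, Poincar\'e's inequality gives
\begin{equation}\label{coercive}
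\|v\|_{H^1}^2\le C\int_{\Om}\sigma^{(i)}\nabla v\cdot\nabla v,\qquad v\in H^1_0(\Om).
\end{equation}
For $f\in L^2(D_0)$, extended by zero, let $u_i^f\in H^1_0(\Om)$ solve $-\dv(\sigma^{(i)}\nabla u_i^f)=f$. Then $\|u_i^f\|_{H^1}\le C\|f\|_{L^2}$. Put
\[
E=\|\gamma^{(1)}-\gamma^{(2)}\|_{L^\infty(\Omega)} .
\]

\begin{proposition}\label{kernel}
The function $S$ is harmonic in $D_0\times D_0$, and $|S|\le Ct^{-n}E$ on $(D_0)_t\times(D_0)_t$ for $t>0$. For every $f\in C_c^\infty(D_0)$,
\begin{equation}\label{mono}
\iint S(y,z)f(y)f(z)\,dy\,dz\ \ge\ \int_\Omega(\sigma^{(1)}-\sigma^{(2)})\nabla u_1^f\cdot\nabla u_1^f .
\end{equation}
\end{proposition}

\subsubsection{Approximate solutions with compact support}

Let $\sigma$ be a bounded, symmetric, uniformly elliptic matrix field on an open set $W$. We call it \emph{piecewise Lipschitz} if $W$ is a union of open balls $V$, for each of which there is a hyperplane $\Pi$ such that $\sigma$ is Lipschitz on each component of $V\setminus\Pi$. This property passes to open subsets of $W$.

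\begin{proposition}\label{approx}
Let $\sigma$ be piecewise Lipschitz on a domain $W$. Let $B\subset\subset W$ be a ball, and let $\omega\subset W\setminus\overline B$ be open and nonempty. For every $\varepsilon>0$ there are $f\in C_c^\infty(\omega)$ and $\phi\in H^1(\R^n)$ with compact support in $W$ such that $\int_B|\nabla\phi|^2=1$ and
\begin{equation}\label{quasi}
\Big|\int_W\sigma\nabla\phi\cdot\nabla v-\int_W fv\Big|\le\varepsilon\|v\|_{H^1}\qquad\text{for all }v\in H^1(\R^n).
\end{equation}
\end{proposition}

\subsubsection{Limits of Lipschitz domains}

The last tool serves only to make the constant independent of the geometry.

\begin{proposition}\label{geom}
\textup{(i)} A domain of Lipschitz class $(r_0,L)$ and measure at most $Nr_0^n$ has diameter at most $C$.

\textup{(ii)} Let $U_j\subset B_R$ be domains of Lipschitz class $(r_0,L)$. After passing to a subsequence, the open set
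\[
\lim U_j:=\{x:\text{ some ball about $x$ lies in $U_j$ for all large }j\}
\]
is connected.
\end{proposition}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\|\sigma^{(1)}-\sigma^{(2)}\|_{L^\infty(\Omega)}\le\lambda E$, it suffices to bound $\mathcal J/E^2$ from below when $E>0$. Suppose that no such bound holds. Then there is a sequence of configurations, with the same a-priori data and the same $\mu$, for which
\[
\mathcal J_j/E_j^2\to0 .
\]
The domain, the partition, the field $A$, the conductivities and the sets $D_y,D_z$ may all depend on $j$. In the coordinates of assumption 3 the set $D_0$ is fixed, and by Proposition \ref{geom}(i) all the $\Om_j$ lie in one ball $B_R$. Put
\[
F_j=S_j/E_j,\qquad h_j=(\gamma^{(1)}_j-\gamma^{(2)}_j)/E_j ,
\]
with $h_j=0$ outside $\Omega_j$, so that $\|h_j\|_{L^\infty}=1$. We pass to subsequences without changing notation.

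\medskip\noindent\emph{Step 1: $F_j\to0$ locally uniformly in $D_0\times D_0$.}
By Proposition \ref{kernel} the $F_j$ are harmonic and locally uniformly bounded. We may thus assume that they converge locally uniformly to a harmonic function $F$. If $F\not\equiv0$, its zero set has measure zero, by analyticity. Then $|F|\ge c>0$ on a compact set whose complement in $D_0\times D_0$ has measure less than $\mu/2$. This gives $\liminf\mathcal J_j/E_j^2\ge c^2\mu/2$, which is false. Hence $F=0$.

\medskip\noindent\emph{Step 2: a domain on which the limit of $h_j$ has a sign.}
Choose a chain $D_0=D_{0,j},D_{1,j},\dots,D_{K,j}$ such that $\sup_{D_{K,j}}|h_j|=1$. We may assume that $K\le N$ does not depend on $j$. Let $p_{k,j}$ be the affine function that equals $h_j$ on $D_{k,j}$. By (F), each $D_{k,j}$ contains a half-ball of radius $r$ inside $B_R$. So the coefficients of $p_{k,j}$, and those of the affine pieces of $\gamma_j^{(1)}$ and $\gamma_j^{(2)}$, are bounded. Extend the entries of $A_j$ to $\R^n$ with the same Lipschitz constants. By compactness and Proposition \ref{geom}(ii), we may assume that:
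\begin{itemize}
\item the fields $A_j$ and all these affine functions converge uniformly on $B_R$; in particular $p_{k,j}\to p_k$;
\item the pairwise disjoint open sets $D_k^\infty=\lim D_{k,j}$ are connected;
\item for $1\le k\le K$, the centres and dividing normals of the balls in (F) converge, which gives a ball $V_k$ with halves $V_k^-\subset D_{k-1}^\infty$ and $V_k^+\subset D_k^\infty$.
\end{itemize}
We have $p_0=0$ and $p_K\ne0$. After shortening the chain,
\[
p_0=\dots=p_{K-1}=0,\qquad p_K\ne0 .
\]

Let $\tau$ be the signed distance to the hyperplane that divides $V_K$. Write $p_K=\tau^lq$, where $l\ge0$ and the polynomial $q$ does not vanish identically on that hyperplane. Replace $V_K$ by a smaller ball inside it, centred on the hyperplane, on which $q$ has no zeros. Then $p_K$ has a strict sign on $V_K^+$. Exchanging the two conductivities replaces $h_j$ by $-h_j$ and $F_j(y,z)$ by $-F_j(z,y)$, which preserves Step 1. So we may assume that $p_K>0$ on $V_K^+$. Define
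\[
W=\bigcup_{k=1}^K\big(D_{k-1}^\infty\cup V_k\big).
\]
This is a domain containing $D_0$, and each of its compact subsets lies in $\Om_j$ for large $j$. Apart from finitely many flat discs, it is the disjoint union of $D_0^\infty,\dots,D_{K-1}^\infty$ and $V_K^+$. Therefore
\begin{equation}\label{limits}
\sigma_j^{(1)}\to\sigma,\qquad h_j\to p_K\chi_{V_K^+}\ge0\qquad\text{a.e.\ in }W,
\end{equation}
where $\sigma$ is uniformly elliptic and is Lipschitz on each of these sets. In particular $\sigma$ is piecewise Lipschitz on $W$.

\medskip\noindent\emph{Step 3: a source that detects the sign.}
Fix a ball $B\subset\subset V_K^+$ and let $\kappa=\inf_Bp_K>0$. Given $\varepsilon>0$, take $f$ and $\phi$ from Proposition \ref{approx} with $\omega=D_0$. They do not depend on $j$. Let $u_j$ be the solution $u_1^f$ in the $j$th configuration. For large $j$, the function $w_j=u_j-\phi$ belongs to $H^1_0(\Om_j)$. By \eqref{quasi},
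\begin{align*}
\int_{\Om_j}\sigma_j^{(1)}\nabla w_j\cdot\nabla w_j
&=\int_W\big(fw_j-\sigma\nabla\phi\cdot\nabla w_j\big)+\int_{\operatorname{supp}\phi}(\sigma-\sigma_j^{(1)})\nabla\phi\cdot\nabla w_j\\
&\le\big(\varepsilon+\|(\sigma-\sigma_j^{(1)})\nabla\phi\|_{L^2}\big)\|w_j\|_{H^1}.
\end{align*}
The $L^2$ norm tends to zero by \eqref{limits} and dominated convergence. Hence \eqref{coercive} gives
\begin{equation}\label{error}
\limsup_{j\to\infty}\|w_j\|_{H^1}\le C\varepsilon .
\end{equation}
Let $h_j^\pm$ be the positive and negative parts of $h_j$. We apply \eqref{mono}, and then the inequalities $\frac12|\nabla\phi|^2-|\nabla w_j|^2\le|\nabla u_j|^2\le2|\nabla\phi|^2+2|\nabla w_j|^2$:
\begin{align*}
\iint F_j(y,z)f(y)f(z)\,dy\,dz
&\ge\frac1\lambda\int h_j^+|\nabla u_j|^2-\lambda\int h_j^-|\nabla u_j|^2\\
&\ge\frac1{2\lambda}\int h_j^+|\nabla\phi|^2-2\lambda\int h_j^-|\nabla\phi|^2-2\lambda\|w_j\|_{H^1}^2 .
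\end{align*}
Let $j\to\infty$. The left side tends to zero by Step 1. On the right we use \eqref{limits}, dominated convergence, $\int_B|\nabla\phi|^2=1$ and \eqref{error}. The result is
\[
0\ge\frac{\kappa}{2\lambda}-C\varepsilon^2 .
\]
Neither $\kappa$ nor $C$ depends on $\varepsilon$, so this is a contradiction for small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $D_y=D_z=(D_0)_{r_0/12}$, and let $y,z$ lie in this set. By \eqref{smear} below, $G_1(\cdot,y)$ and $G_2(\cdot,z)$ are solutions in $\Omega$ with $H^1(\Omega)$ norms at most $C$. Their traces $g_1,g_2$ are supported in $\Sigma$ and have $H^{1/2}(\p\Omega)$ norms at most $C$. Since $\Lambda_2$ is symmetric, \eqref{S} reads $S(y,z)=\langle(\Lambda_1-\Lambda_2)g_1,g_2\rangle$. Thus $\mathcal J^{1/2}\le C\|\Lambda_1-\Lambda_2\|_*$, and Theorem \ref{main} applies.
\end{proof}

\begin{remark}
The affine form of the $\gamma_m^{(i)}$ was used only in Step 2, to bound coefficients and to factor $p_K$. Both arguments apply to polynomials of degree at most $d$. So the theorem and the corollary hold for such pieces too, with $C$ depending also on $d$.
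\end{remark}

\section{Proof of the technical propositions}\label{sec4}

\subsection{Harmonicity and monotonicity}

\begin{proof}[Proof of Proposition \ref{kernel}]
The bilinear form
\[
\mathcal B(f,g)=\int_\Omega(\sigma^{(1)}-\sigma^{(2)})\nabla u_1^f\cdot\nabla u_2^g,\qquad f,g\in L^2(D_0),
\]
has norm at most $CE$. Fix a radial $\rho\in C_c^\infty(B_1)$ with integral one. Put $\rho^t=t^{-n}\rho(\cdot/t)$, and $\rho_y=\rho^t(\cdot-y)$ for $y\in(D_0)_t$. By the mean value property, the Newtonian potential of $\delta_y-\rho_y$ is supported in the ball of radius $t$ about $y$, where $\sigma^{(i)}=I$. Adding this potential to $u_i^{\rho_y}$ therefore gives $G_i(\cdot,y)$, so that
\begin{equation}\label{smear}
G_i(\cdot,y)=u_i^{\rho_y}\qquad\text{in }\Omega .
\end{equation}
The traces of these functions on $\p\Omega$ are supported in $\p D_0\cap\p\Omega\subset\Sigma$. Green's formula in $\Omega$ now turns \eqref{S} into
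\[
S(y,z)=\mathcal B(\rho_y,\rho_z),\qquad y,z\in(D_0)_t .
\]
Hence $S$ is smooth, and $|S|\le Ct^{-n}E$ for these $y,z$. The function $u_1^{\Delta\rho_y}=-\rho_y$ vanishes in $\Omega$, so $\Delta_yS=\mathcal B(\Delta\rho_y,\rho_z)=0$. In the same way $\Delta_zS=0$.

For all small $t$, the left side of \eqref{mono} equals $\mathcal B(\rho^t*f,\rho^t*f)$. Letting $t\to0$, we see that it equals $\mathcal B(f,f)$. Test the equations of $u_1^f$ and $u_2^f$ with $v=u_2^f-u_1^f$. This gives
\[
0\le\int_{\Om}\sigma^{(2)}\nabla v\cdot\nabla v
=\int_\Omega(\sigma^{(1)}-\sigma^{(2)})\nabla u_1^f\cdot\nabla v
=\mathcal B(f,f)-\int_\Omega(\sigma^{(1)}-\sigma^{(2)})\nabla u_1^f\cdot\nabla u_1^f,
\]
which is \eqref{mono}.
\end{proof}

\subsection{Unique continuation and duality}

We use the following classical result \cite{AKS,GL}; see also \cite{ARRV}.

\begin{theorem}[Weak unique continuation]\label{ucp}
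Let $\sigma$ be a real symmetric, uniformly elliptic, Lipschitz matrix field on a bounded domain $U$. If $v\in H^1(U)$ solves $\dv(\sigma\nabla v)=0$ in $U$ and vanishes on a nonempty open subset, then $v=0$ in $U$.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{approx}]
We first check that unique continuation holds for piecewise Lipschitz $\sigma$ on any domain. By connectedness it suffices to treat a ball $V$ cut by a hyperplane into two parts $V^\pm$, on each of which $\sigma$ is Lipschitz. Let the solution $v$ vanish on a nonempty open subset of, say, $V^-$. Then $v=0$ in $V^-$ by Theorem \ref{ucp}. Extend $\sigma|_{V^+}$ continuously to the convex set $\overline{V^+}$, and compose it with the nearest point projection onto that set. The resulting field $\tilde\sigma$ is Lipschitz and elliptic on $V$, and $\tilde\sigma\nabla v=\sigma\nabla v$ a.e.\ in $V$. Theorem \ref{ucp} for $\tilde\sigma$ gives $v=0$ in $V$.

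Write $a(u,v)=\int_W\sigma\nabla u\cdot\nabla v$. Solve $\dv(\sigma\nabla\phi_0)=0$ in $B$ with boundary value $x_1$. Outside $B$ put $\phi_0=\zeta x_1$, where $\zeta\in C_c^\infty(W)$ equals one near $\overline B$. Then $\phi_0\in H^1(\R^n)$ is not constant in $B$, and we normalize it so that $\int_B|\nabla\phi_0|^2=1$. Let $M$ be the linear space of functionals on $H^1(\R^n)$ of the form
\[
v\mapsto\int_W fv-a(\psi,v),\qquad f\in C_c^\infty(\omega),\quad\psi\in C_c^\infty(W\setminus\overline B).
\]
Suppose that all of them vanish at $v$. Then $v=0$ in $\omega$, and $v$ is a solution in $W\setminus\overline B$. This set is connected, because $W$ and a thin shell around $\overline B$ are connected. So $v=0$ in $W\setminus\overline B$. It follows that $v|_B\in H^1_0(B)$, and hence $a(\phi_0,v)=0$.

Since $H^1(\R^n)$ is a Hilbert space, this shows that $a(\phi_0,\cdot)$ lies in the norm closure of $M$. Choose $f,\psi$ whose functional is within $\varepsilon$ of $a(\phi_0,\cdot)$, and set $\phi=\phi_0+\psi$.
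\end{proof}

\subsection{Compactness of the geometry}

\begin{proof}[Proof of Proposition \ref{geom}]
Let $U$ be of Lipschitz class $(r_0,L)$, and put $d=\dist(\cdot,\R^n\setminus U)$. In any chart,
\begin{equation}\label{depth}
d(x)\ge\min\Big\{\frac{r_0}2,\ \frac{x_n-\varphi(x')}{1+L}\Big\},\qquad x\in U\cap\overline{Q_{r_0/2}} .
\end{equation}
This has two consequences.

(a) \emph{For $x\in U$ there is a point $x^*$ with $|x-x^*|<r/2$ and $d(x^*)\ge c_0:=r/(4+4L)$.} If $d(x)\ge r/4$, take $x^*=x$. Otherwise take $x^*=(0,r/4)$ in the chart at a boundary point nearest to $x$.

(b) \emph{Points $x,y\in U$ with $|x-y|<r$ are joined by a path on which $d\ge\min\{d(x),d(y),r\}/(1+L)$.} If $d(x)\ge2r$, take the segment. Otherwise both points lie within $3r$ of a boundary point. In its chart, move them vertically up to height $r_0/2$ and join them horizontally. The height above the graph is at least $d(x)$ or $d(y)$ on the vertical parts, and at least $r_0/2-3Lr\ge r$ on the horizontal part. Now use \eqref{depth}.

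(i) If $\operatorname{diam}U>2mr$ for an integer $m$, connectedness gives $x_0,\dots,x_m\in U$ with $|x_i-x_0|=2ir$. The balls of radius $c_0$ about the $x_i^*$ are disjoint and lie in $U$. Hence $(m+1)|B_{c_0}|\le Nr_0^n$.

(ii) By the Arzel\`a--Ascoli theorem we may assume that the distance functions $d_j$ of the $U_j$ converge uniformly to some $d_\infty$. Then $\lim U_j=\{d_\infty>0\}=:U_\infty$. Let $x,y\in U_\infty$ with $|x-y|<r$. For large $j$, the path given by (b) in $U_j$ satisfies $d_j>\|d_j-d_\infty\|_{L^\infty}$, so it lies in $U_\infty$. The open $r/2$-neighbourhoods of the components of $U_\infty$ are therefore pairwise disjoint. By (a) they cover $U_j$ once $\|d_j-d_\infty\|_{L^\infty}<c_0$. Being connected, $U_j$ then lies in just one of them. Any two points of $U_\infty$ belong to $U_j$ for large $j$, and so they lie in the same component.
\end{proof}

\end{document}
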